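\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\tO}{\tilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tmark}{T_{\mathrm{mark}}}
\newcommand{\Tint}{T_{\mathrm{int}}}

\title{Connectivity Interdiction in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In connectivity interdiction, edges of a graph are deleted under a budget
so as to make its minimum cut as light as possible. Cong and Tian (2026)
gave a fully polynomial-time approximation scheme that examines $O(n^3)$
near-minimum cuts and takes $\tO(n^3m^2/\eps)$ time. We give a
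deterministic scheme that takes $\tO(m/\eps^2)$ time and never exceeds the
budget. Our $\tO$ hides factors polylogarithmic in $m$, $1/\eps$, and the
input numbers. The main step is a new witness theorem: we compute
polylogarithmically many orders of the vertices such that one side of a
near-optimal cut is an interval in one of them. The same theorem solves
minimum cut with one budget constraint exactly in deterministic
$\tO(m+n^2)$ time, improving a randomized $\tO(n^3)$ bound.
\end{abstract}

\section{Introduction}

Suppose that every edge of a network has a weight, which measures its
capacity, and a cost, which an attacker must pay to destroy it. In
\emph{connectivity interdiction}, the attacker has a fixed budget and wants
the surviving network to have a minimum cut of least possible weight. A
solution consists of a cut, called the \emph{witness}, and an affordable
set of its edges to delete.

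Once the witness is known, only a knapsack problem remains. Existing
approximation schemes therefore list a family of cuts that contains every
optimal witness, and solve one knapsack problem for each member. An
instance can have $\Omega(n^3)$ optimal witnesses
(Remark~\ref{rem:cubic}), so this approach needs at least cubic time.
An ordinary minimum cut, in contrast, can be found in near-linear time.
We ask whether the same is possible in the presence of an attacker.

\paragraph{Previous work}
The problem is due to Zenklusen~\cite{Zen}, who noted that it contains
knapsack, gave a polynomial-time approximation scheme, and solved the case
of unit costs exactly. Huang, Obscura Acosta, and
Yingchareonthawornchai~\cite{HOY} found the first fully polynomial-time
approximation scheme (FPTAS), as well as faster algorithms for unit costs.
They showed that an optimal witness is a near-minimum cut once the weights
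are suitably truncated. Cong and Tian~\cite{CT} obtained the truncation
from Lagrangian duality, for arbitrary set families, and proved that an
optimal witness weighs strictly less than twice the minimum. A graph has
$O(n^3)$ such cuts; they credit this bound to Xu and Yang, and a proof
appears in~\cite{CX}. The result is an FPTAS with running time
$\tO(n^3m^2/\eps)$, the best stated bound that we know of. Hypergraph
versions are studied in~\cite{CCZ}.

A special case is \emph{budgeted minimum cut}, which seeks the lightest cut
among those of cost at most $b$. Armon and Zwick~\cite{AZ} solved it in
randomized $\tO(n^4)$ time, and Aissi, Mahjoub, and Ravi~\cite{AMR} in
randomized $\tO(n^3)$ time. Without a budget, near-linear time was achieved
by Karger~\cite{Kar} through tree packing, and deterministically by
Henzinger, Li, Rao, and Wang~\cite{HLRW}.

\paragraph{Our contribution}
We give a deterministic FPTAS for connectivity interdiction with running
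time $\tO(m/\eps^2)$ for arbitrary weights and costs
(Theorem~\ref{thm:main}). For fixed $\eps$, this is optimal up to
polylogarithmic factors. Table~\ref{tab:results} compares our bounds with
earlier ones. We also solve the problem exactly in $\tO(mb^2)$ time, where
$b$ is the budget, and in $\tO(nm)$ time for unit costs
(Corollary~\ref{cor:exact}).

\begin{table}[t]
\centering\small
\begin{tabularx}{\textwidth}{@{}l>{\raggedright\arraybackslash}X
>{\raggedright\arraybackslash}X@{}}
\toprule
Problem & Previous result & This paper\\
\midrule
Connectivity interdiction
& FPTAS in $\tO(n^3m^2/\eps)$, from $O(n^3)$ candidate cuts~\cite{CT}
& FPTAS in $\tO(m/\eps^2)$, from $\tO(n^2)$ implicit candidate cuts
(Theorem~\ref{thm:main})\\
\addlinespace
Budgeted minimum cut
& Exact in randomized $\tO(n^3)$~\cite{AMR}
& Exact in $\tO(m+n^2)$; FPTAS in $\tO(m/\eps)$
(Corollary~\ref{cor:budgeted})\\
\bottomrule
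\end{tabularx}
\caption{Results for graphs with $n$ vertices and $m$ edges. All our
algorithms are deterministic and obey the budget. Our bounds hide
polylogarithmic factors in the input numbers.}
\label{tab:results}
\end{table}

These results follow from one structural statement,
Theorem~\ref{thm:witness}: it suffices to search the intervals of
polylogarithmically many vertex orders. Its proof starts from the factor-two
truncation bound of~\cite{AZ,HOY,CT}. Combined with tree packing, that bound
gives a spanning tree with at most four edges in the witness. We reduce
four to two by treating weight and cost separately. Among three places
where the witness is crossed, at most one uses more than half of the
weight, and at most one uses more than half of the budget. The third place
is cheap in both respects. Either two such cheap places already enclose a
solution, or any two are separated by edges that lead far away. In the
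second case, those edges let us remove a crossing. A final sweep solves the
knapsack problems of all intervals together.

Simplifying an unknown cut by adding edges that do not cross it is
reminiscent of flow augmentation~\cite{KKPW} and of the repair edges
of~\cite{Vau}. Comparing two nested cuts through the set between them is
also used in the counting argument of~\cite{CX}.

Our result has three limitations. The number of arithmetic operations
depends polylogarithmically on the input numbers, whereas that
of~\cite{CT} does not depend on them. We do not know whether the factor
$\eps^{-2}$ is needed for near-linear time. Finally, the proof is specific
to graph cuts and does not cover the $k$-cut and matroid applications
of~\cite{CT}.

\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:witness} proves
the witness theorem. Section~\ref{sec:alg} turns it into an algorithm and
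constructs the two kinds of sparse subgraphs used in its proof.
Section~\ref{sec:app} derives the running times.

\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be a connected loopless multigraph with $n\geq2$ vertices and
$m$ edges. The weights $w(e)$, the costs $c(e)$, and the budget $b$ are
positive integers. Functions on edges extend to edge sets by summation.
A \emph{cut} is a set $\emptyset\neq S\subsetneq V$, and
$\bar S=V\setminus S$. We write $E(A,B)$ for the edges between disjoint
sets $A$ and $B$, and $\delta_H(S)$ for the edges of a graph $H$ that cross
$S$, with $\delta=\delta_G$. The problem is to compute
\[
 \opt=\min_{S}\,g_b(S),\qquad
 g_b(S)=\min\{w(\delta(S)\setminus R):R\subseteq\delta(S),\ c(R)\leq b\}.
\]
An edge set \emph{fits} $(\omega,\gamma)$ if it can be partitioned into
retained edges $Q$ and deleted edges $R$ with $w(Q)\leq\omega$ and
$c(R)\leq\gamma$. Fitting passes to subsets, and the bounds add under
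unions.

We take $0\leq\eps\leq1$, where $\eps=0$ refers to exact algorithms. The
notation $\tO$ hides factors polynomial in $\log(2b\,w(E)c(E))$ and, if
$\eps>0$, in $\log(2/\eps)$. A minimum cut of a weighted graph can be found
deterministically in $\tO(m)$ time~\cite{HLRW}. Applying this to $c$
decides whether $\opt=0$, so we assume $\opt\geq1$.

\paragraph{Orders}
In an order $v_1,\dots,v_n$ of $V$, an \emph{interval} is a set of
consecutive vertices. \emph{Gap} $g$ lies between $v_g$ and $v_{g+1}$, and
an edge $v_iv_j$ with $i<j$ \emph{spans} the gaps $i,\dots,j-1$. Gap $g$ is
a \emph{break} of $S$ if exactly one of $v_g,v_{g+1}$ lies in $S$.
Shortcutting an Euler tour shows that $S$ has at most $2|\delta_T(S)|$
breaks in a preorder of a spanning tree $T$. A \emph{block} is a set of
integers $\{i2^h+1,\dots,(i+1)2^h\}$ with $i,h\geq0$, viewed as a set of
positions or of gaps. Its \emph{sibling} is the other half of the next
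larger block.

\paragraph{Guessing}
An \emph{auxiliary graph} is a multigraph on $V$ with $\tO(m)$ edges, which
need not be edges of $G$. It is \emph{thin} for $S$ if $\tO(1)$ of its
edges cross $S$. To \emph{guess} an object with some property means to
compute, deterministically and in $\tO(m)$ time, a list of $\tO(1)$
candidates of which at least one has the property. The property may refer
to a cut unknown to the algorithm. A constant number of guesses can be
composed by continuing from every candidate, and we analyze only the branch
in which all guesses are right. Every $\tO(1)$ bound below is an explicit
function available to the algorithm. Branches that become undefined or
exceed their time bound are abandoned.

We often use the following standard hashing argument~\cite{FKS}.

\begin{lemma}\label{lem:select}
Let $P,P'$ be unknown disjoint subsets of a given set of size $\tO(m)$,
with $|P|=O(1)$ and $|P'|=\tO(1)$. We can guess a subset that contains $P$
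and avoids $P'$.
\end{lemma}
\begin{proof}
Number the elements. The differences $i-j$ with $i\in P$ and $j\in P'$ have
$\tO(1)$ prime divisors in total, so some prime $p=\tO(1)$ divides none of
them. Guess $p$ and the residues of $P$ modulo $p$, and take all elements
with these residues.
\end{proof}

\section{Interval witnesses}\label{sec:witness}

Fix an integer $1\leq W\leq w(E)$. Call an order \emph{good} if it has an
interval $Z\neq\emptyset,V$ such that $\delta(Z)$ fits $((1+\eps)W,b)$.
Our goal is to guess a good order when $\opt\leq W$. For the analysis, fix
a cut $S$ and a partition
\[
 \delta(S)=Q\cup R,\qquad w(Q)\leq W,\qquad c(R)\leq b.
\]
A cut $A$ is a \emph{bond of size $k$} in a connected graph $H$ if $H[A]$
and $H[\bar A]$ are connected and $|\delta_H(A)|=k$. We will make $S$ a
bond of size at most four in an auxiliary graph, and then shrink this bond
to size at most two. Each step either succeeds or exposes a good order.

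\subsection{Truncation and thin subgraphs}

For $\omega,\gamma\geq0$, define
\[
 u_{\omega,\gamma}(e)=\min\{w(e)/\omega,\ c(e)/\gamma,\ 2\},
\]
where division by zero gives $\infty$. Apart from scaling and the cap $2$,
these are the truncated weights of~\cite{HOY,CT}.

\begin{lemma}\label{lem:trunc}
If $u_{\omega,\gamma}(F)\leq1$, then $F$ fits $(\omega,\gamma)$. If $F$
fits $(\alpha\omega,\alpha\gamma)$ with $\alpha>0$, then
$u_{\omega,\gamma}(F)\leq2\alpha$.
\end{lemma}
\begin{proof}
In the first case no edge attains the cap. Retain $e$ if
$u_{\omega,\gamma}(e)=w(e)/\omega$, and delete it otherwise. In the second
case the retained edges contribute at most $\alpha$, and so do the deleted
edges.
\end{proof}

We will truncate at several scales. The \emph{scale} of a set
$F\subseteq\delta(S)$ is the pair $(\omega,\gamma)$ obtained by rounding
$w(Q\cap F)$ and $c(R\cap F)$ down to powers of two, with zero left
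unchanged. It has $\tO(1)$ possible values, so it can be guessed.
Lemma~\ref{lem:trunc} gives $u_{\omega,\gamma}(F)\leq4$.

The next two lemmas are deterministic substitutes for random sampling.
They are proved in Section~\ref{sec:trees}, independently of the rest of
this section. In both, the weights are rationals whose numerators and
common denominator have $\tO(1)$ bits.

\begin{lemma}[Nets]\label{lem:net}
Given an order, weights $a\geq0$ on $E$, and $t=\tO(1)$, we can compute in
$\tO(m)$ time a set $F$ of edges of positive weight with the following
property. For all disjoint $A,B\subseteq V$ with at most $t$ breaks each,
the set $F\cap E(A,B)$ has size $\tO(1+a(E(A,B)))$, and it is nonempty if
$a(E(A,B))\geq1$.
\end{lemma}

We call $F$ a \emph{net} for $a$. We always take $t$ large enough for the
sets under discussion.

\begin{lemma}[Trees]\label{lem:trees}
Let $u>0$ be edge weights with $u(\delta(A))\geq1$ for every cut $A$. In
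$\tO(m)$ time we can compute a list of $\tO(1)$ spanning trees of $G$ such
that, whenever $u(\delta(A))\leq2$, the average of $|\delta_T(A)|$ over the
list is at most $2.4\,u(\delta(A))$.
\end{lemma}

Put $u=u_{W,b}$. If a minimum cut under $u$ has weight at most $1$, then
any order that begins with this cut is good by Lemma~\ref{lem:trunc}. We
therefore assume
\begin{equation}\label{eq:mincut}
 u(\delta(A))>1\quad\text{for every cut }A.
\end{equation}
Call a cut $A$ \emph{light} if $u(\delta(A))\leq2$; thus $S$ is light. Call
$A$ \emph{solid} if $u(E(A_1,A_2))\geq0.1$ for every partition of $A$ into
two nonempty sets. Let $T_1$ be the first tree from Lemma~\ref{lem:trees}.
Let $H_0$ be the union of all these trees and a net for $10u$ in a preorder
of $T_1$.

\begin{lemma}\label{lem:base}
Let $A$ be a light cut.
\begin{enumerate}
\item[(i)] $H_0$ is thin for $A$. If $A$ is solid, then $H_0[A]$ is
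connected.
\item[(ii)] Suppose an auxiliary graph $H\supseteq H_0$ is thin for $A$,
and $H[A]$ and $H[\bar A]$ are connected. Then we can guess a spanning
subgraph of $H$ in which $A$ is a bond of size at most
$2.4\,u(\delta(A))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Together, the trees have $\tO(1)$ edges crossing $A$. In particular
$A$ has $\tO(1)$ breaks in the preorder of $T_1$, so the net is also thin
for $A$. Suppose $A$ has a partition into nonempty sets $A_1,A_2$ with no
edge of $H_0$ between them. Then
$\delta_{T_1}(A_i)\subseteq\delta_{T_1}(A)$, so both parts have $\tO(1)$
breaks. The net property gives $10u(E(A_1,A_2))<1$, and $A$ is not solid.

(ii) Guess a listed tree $T$ with $|\delta_T(A)|\leq2.4\,u(\delta(A))<5$.
The forest $T-\delta_T(A)$ has at most five components, so at most three
edges of $H-\delta_H(A)$ make both sides connected. By
Lemma~\ref{lem:select}, guess a subset of $E(H)$ that contains these edges
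and avoids $\delta_H(A)$. Add it to $T$.
\end{proof}

\subsection{Small bonds are intervals}

Let $H$ be a connected auxiliary graph with a fixed root. Two edges that
are not bridges are \emph{in series} if they lie on the same cycles. For
distinct edges, this means that removing both disconnects $H$. The
equivalence classes can be computed in linear time~\cite{JPP}. Removing a
class of $\nu$ edges leaves $\nu$ components, called \emph{beads}, which
form a ring
\[
 V_0,\ e_1,\ V_1,\ e_2,\ \dots,\ V_{\nu-1},\ e_\nu,\ V_\nu=V_0.
\]
Here $V_0$ contains the root. The \emph{tail} of $e_i$ is its end in
$V_{i-1}$, and its \emph{head} is its end in $V_i$.

\begin{lemma}\label{lem:beads}
In $\tO(m)$ time we can compute a preorder of a spanning tree of $H$, and a
direction for every ring, such that $V_1,\dots,V_{\nu-1}$ are consecutive
intervals. For $1\leq i<\nu$, the first vertex of $V_i$ is joined to its
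parent by $e_i$. Consequently, if $A$ is a bond of size at most two, then
$A$ or $\bar A$ is an interval.
\end{lemma}
\begin{proof}
Take a depth-first search tree. Rearrange the children of each vertex so
that a child whose subtree has a back edge reaching closest to the root
comes last, and take the resulting preorder. Consider a class with
$\nu\geq2$, directed so that the search first leaves $V_0$ through $e_1$.
The search then enters each $V_i$, $1\leq i<\nu$, through $e_i$. The subtree
below $e_i$ consists of $V_i$ and, if $e_{i+1}$ is a tree edge, the subtree
below $e_{i+1}$.

Suppose $e_{i+1}$ is a tree edge. Since $e_i$ is not a bridge, some back
edge leaves the subtree below $e_i$. No back edge leaves $V_i$, so this
edge starts below $e_{i+1}$. It reaches higher than any back edge from a
subtree contained in $V_i$. Hence all of $V_i$ precedes the subtree below
$e_{i+1}$, as required.

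A bond of size one has a subtree as one side. A bond of size two consists
of edges $e_i,e_j$ of one class, with $i<j$, and has
$V_i\cup\dots\cup V_{j-1}$ as one side.
\end{proof}

We call this order the \emph{bead order} of $H$. An edge $x=e_i$ with
$1<i<\nu$ is \emph{inner}, and $g(x)$ denotes the gap between $V_{i-1}$ and
$V_i$. Distinct inner edges have distinct gaps, because $x$ is the parent
edge of the vertex after $g(x)$.

\subsection{Making the witness a bond}

If $S$ is not solid, it consists of two near-minimum cuts joined by edges
that may be too light for $H_0$ to detect. We find a connection between the
two parts by changing the scale.

\begin{lemma}\label{lem:connect}
We can guess either a good order or an auxiliary graph $H\supseteq H_0$
such that $H$ is thin for $S$ and $H[S]$ is connected.
\end{lemma}
\begin{proof}
If $S$ is solid, take $H_0$. Otherwise partition $S$ into nonempty sets
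$A,B$ with $u(E(A,B))<0.1$ and $|B|\leq|A|$. Then
$u(\delta(A))+u(\delta(B))<2.2$, so both terms are below $1.2$
by~\eqref{eq:mincut}. If $U$ is one of $A,\bar A,B,\bar B$ and is
partitioned into nonempty sets $U_1,U_2$, then
\[
 2u(E(U_1,U_2))=u(\delta(U_1))+u(\delta(U_2))-u(\delta(U))>0.8.
\]
Thus all four sets are solid. By Lemma~\ref{lem:base}, and since
$2.4\cdot1.2<3$, we can guess two subgraphs of $H_0$ in which $A$ and $B$,
respectively, are bonds of size at most two. Let $\pi$ and $\sigma$ be
their bead orders. If $\delta(A)$ or $\delta(B)$ fits $(W,b)$, one of these
orders is good. Assume that neither fits.

The set $A$ is cyclically consecutive in $\pi$, and $B$ is cyclically
consecutive in $\sigma$. Since $|B|<n/2$, we can make $B$ an interval of
$\sigma$ by guessing whether to rotate $\sigma$ by $\lfloor n/2\rfloor$.
Both $A$ and $B$ have $\tO(1)$ breaks in $\sigma$, as $H_0$ is thin for
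both.

\emph{Changing the scale.}
Guess the scale $(\omega,\gamma)$ of $E(A,\bar S)$. If $E(A,B)$ fitted
$(\omega,\gamma)$, then $\delta(B)=E(A,B)\cup E(B,\bar S)$ would fit
$(W,b)$. Hence $1<u_{\omega,\gamma}(E(A,B))\leq2m$. Dividing
$u_{\omega,\gamma}$ by a guessed power of two that is at least $1$, we get
weights $a$ with $1\leq a(E(A,B))\leq2$ and $a(\delta(A))\leq6$. Let $H_A$
be the union of $H_0$ and a net for $a$ in $\sigma$. Then $H_A$ is thin for
$A$ and has an edge between $A$ and $B$, so $H_A[S]$ is connected. In the
same way, guess a graph $H_B$ such that $H_B[S]$ is connected and
$|\delta_{H_B}(B)|\leq t=\tO(1)$. Neither graph need be thin for $S$, so it
remains to combine them.

\emph{Windows.}
Let $s$ be the largest power of two with $2(s-1)<|B|$, so that
$s\leq|B|<4s$. In $\sigma$, at most five blocks of length $s$ meet $B$.
Their union has length less than $2|B|$, and $B$ contains the first
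position of one of them. Guess $s$, the length of the union, its offset
modulo that length, and the place of that position within the union.
Translating by multiples of the length divides $\sigma$ into disjoint
\emph{zones} with designated vertices $z_i$; we ignore an end zone whose
designated position does not exist. One zone contains $B$, has fewer than
$2|B|\leq|S|$ vertices, and has its designated vertex $z_*$ in $B$.

The \emph{window} $Z_i$ is the union of all intervals $I$ in zone $i$ with
$z_i\in I$ and $|\delta_{H_B}(I)|\leq t$. Empty windows are discarded. A
window is the union of two such intervals, so
$|\delta_{H_B}(Z_i)|\leq2t$. To find its left end, sweep the left end of
$I$ through the zone, and store the values for all right ends in a tree
supporting range addition and range minimum. Each edge incident with the
zone causes $O(1)$ updates. The right end is found symmetrically, so all
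windows take $\tO(m)$ time.

Let $N_A(i)$ and $N_B(i)$ be the sets of vertices outside $Z_i$ that have a
neighbor in $Z_i$ in $H_A$ and $H_B$, respectively. We have
$B\subseteq Z_*$ and $S\not\subseteq Z_*$. Since $S$ is connected in both
graphs, both $N_A(*)$ and $N_B(*)$ meet $A$.

\emph{New edges.}
For every window $Z_i$ and every $q\in N_B(i)$, walk cyclically along $\pi$
in each direction, starting at $q$, until the first vertex $p\in N_A(i)$.
We allow $p=q$. Record the pair $(z_i,p)$, ignoring repetitions. Each
window gives at most $4t$ pairs, which can be found by binary search. For
$q\in N_B(*)\cap A$, one of the two walks stops without leaving $A$. Thus
some recorded pair $(z_*,p_*)$ has $p_*\in A\setminus Z_*$.

By Lemma~\ref{lem:select}, guess a set of \emph{active} windows that
includes $Z_*$ and excludes the window containing $p_*$, if there is one.
Form $H$ from $H_0$ by adding an edge for each recorded pair $(z_i,p)$ such
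that $Z_i$ is active and $p$ lies in no active window. The edge $z_*p_*$
makes $H[S]$ connected.

It remains to count the new edges that cross $S$. The window $Z_*$ and the
$\tO(1)$ windows meeting both $A$ and $\bar A$ contribute $\tO(1)$ edges.
Let $z_ip$ come from any other window. Neither end lies in $B$, because
$B\subseteq Z_*$ and $Z_*$ is active. So if $z_ip$ crosses $S$, it crosses
$A$. Since $Z_i$ lies on one side of $A$, an edge of $H_A$ from $Z_i$ to
$p$ then also crosses $A$. Each edge of $\delta_{H_A}(A)$ accounts in this
way for at most two pairs, and $H_A$ is thin for $A$.
\end{proof}

\subsection{Shrinking the bond}

In this subsection, $S$ is a bond of size $k\in\{3,4\}$ in an auxiliary
graph $H$, and $X=\delta_H(S)$. Removing two edges of $X$ leaves $H$
connected. Hence $X$ contains no bridge and no two edges in series. We
first show that an edge of $X$ can be removed once it has been nearly
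located within its own class.

\begin{lemma}\label{lem:delete}
Suppose a given set $M\subseteq E(H)$ contains some $x\in X$ and only
$\tO(1)$ edges in series with $x$. Then we can guess a spanning subgraph of
$H$ in which $S$ is a bond of size less than $k$.
\end{lemma}
\begin{proof}
Discard the bridges from $M$. Guess the rank of $x$ among the edges of $M$
in its class, and keep only the edge of that rank in each class. Now no one
or two edges of $M$ disconnect $H$. If we contract all edges outside $M$,
we therefore get a single vertex or a graph of minimum degree at least
three. The complement $Y$ of a spanning tree of this graph satisfies
$|Y|\geq|M|/3$, and $H-Y$ is connected. Repeating with $M\setminus Y$ in
the same graph $H$ partitions $M$ into $\tO(1)$ such sets. Guess the set
$Y$ that contains $x$.

The graph $H-Y-X$ has at most $k$ components, whereas $H-X$ has two. So at
most $k-2$ edges of $Y\setminus X$ restore the connectivity of both sides.
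By Lemma~\ref{lem:select}, guess $Y'\subseteq Y$ that contains $x$ and
avoids these edges, and return $H-Y'$.
\end{proof}

For $x\in X$, exactly one bead of its class meets both $S$ and $\bar S$. We
call it the \emph{split bead} of $x$. There is at least one such bead,
since the other edges of $X$ lie inside beads. If there were two, some edge
$y\notin X$ of the class would separate them in $H-x$. But one of the
connected graphs $H[S]$ and $H[\bar S]$ contains neither $x$ nor $y$, and
it meets both beads, a contradiction.

From now on, gaps and breaks refer to the bead order of $H$.

\begin{lemma}\label{lem:localize}
Let $x\in X$ be inner, and let $K$ be a block containing $g(x)$. Suppose
that the split bead of $x$ is incident with $x$, or that the sibling of $K$
contains a break of $S$. Without knowing $x$ or $K$, we can guess an
auxiliary graph $H^+\supseteq H$ with $\delta_{H^+}(S)=X$, and a set
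$M\ni x$ of inner edges of $H$, such that $g(y)\in K$ for every $y\in M$
in series with $x$ in $H^+$.
\end{lemma}
\begin{proof}
Guess $|K|$. Divide every class $e_1,\dots,e_\nu$ into consecutive
\emph{groups}: the edges $e_1$ and $e_\nu$ are groups by themselves, and
two inner edges share a group if their gaps lie in one block of length
$|K|$. Suppose the group of $x$ is among the first three or last three of
its class. Then guess its rank from the appropriate end, let $M$ consist of
the inner edges in the group of that rank in every class, and take $H^+=H$.

Otherwise write $x=e_i$, and let $V_s$ be its split bead. We claim that
some three consecutive groups, not including the last group, contain both
$x$ and $e_s$. This is clear if $s\in\{i-1,i\}$. So let the sibling $K'$ of
$K$ contain a break. If $K'$ follows $K$, let $e_j$ be the first inner edge
of the class whose gap follows $K'$. It exists because at least two groups
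of inner edges follow that of $x$. The interval
$V_i\cup\dots\cup V_{j-1}$ meets both sides of $S$, and the class edges
inside it are not in $X$. Hence $i\leq s<j$, and $e_s$ lies in the group of
$x$ or the next group. If $K'$ precedes $K$, let $e_j$ be the last inner
edge of the class whose gap precedes $K'$. The same argument gives
$j\leq s<i$, so $e_s$ lies at most two groups before $x$. This proves the
claim.

In every class, and for every three consecutive groups
$e_p,\dots,e_q$ with $q<\nu$, create a \emph{chord} from the tail of $e_p$
to the tail of $e_{q+1}$. Let $f$ be the chord for the groups in the claim.
Its ends are joined around the other side of the ring by a path avoiding
$x$ and $V_s$, so $f$ does not cross $S$. If $y$ is an edge of this class
outside the three groups, then $f$ joins the two components of
$H-\{x,y\}$. So $x$ and $y$ are no longer in series once $f$ is added.

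The set of all chords is thin for $S$. Indeed, a cycle through a class
traverses its ring and has at most $k$ edges in $X$. A chord that crosses
$S$ must bypass one of these edges, and each is bypassed by at most three
chords of the class. Thus a class has at most $3k$ crossing chords, and it
has none if it lies on a cycle of $H-X$. The cycle space of $H$ is spanned
by the cycles of $H-X$ and $k-1$ further cycles. A class lying on no cycle
of $H-X$ is determined by which of the further cycles contain it, so there
are at most $2^{k-1}$ such classes.

By Lemma~\ref{lem:select}, guess a set of chords that contains $f$ and no
chord crossing $S$, and add it to $H$ to form $H^+$. An edge of $H$ in
series with $x$ in $H^+$ is also in series with $x$ in $H$, and hence lies
in one of the three groups. Use Lemma~\ref{lem:select} again to guess a set
of groups that includes the group of $x$ and excludes the other two. Let
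$M$ consist of their inner edges.
\end{proof}

The next step is the only one that uses knapsack. Given an order, a set
$E'\subseteq E$, and a pair $(\omega,\gamma)$, let $J(g)$ be the set of
edges of $E'$ that span gap $g$. A \emph{marking routine} marks every gap
$g$ for which $J(g)$ fits $(\omega,\gamma)$, and marks only gaps for which
$J(g)$ fits $((1+\eps)\omega,\gamma)$. Let $\Tmark$ be its running time.

\begin{lemma}\label{lem:shrink}
With $\tO(1)$ calls to a marking routine, we can guess either a good order
or an auxiliary graph in which $S$ is a bond of size less than $k$.
\end{lemma}
\begin{proof}
If some edge of $X$ is not inner, apply Lemma~\ref{lem:delete} to the set
of first and last edges of all classes. If some inner edge $x\in X$ is
incident with its split bead, apply Lemma~\ref{lem:localize} with
$K=\{g(x)\}$, and then Lemma~\ref{lem:delete}. In the remaining case, the
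two beads incident with each $x\in X$ lie on opposite sides of $S$, so
$g(x)$ is a break.

Take distinct $x_1,x_2,x_3\in X$, and let $K_j$ be the largest block whose
only break is $g(x_j)$. These blocks are disjoint, and the sibling of each
contains a break. Among the $O(n)$ blocks of length at most $2n$ that
contain a gap, use Lemma~\ref{lem:select} to guess a family that includes
each $K_j$ and no block properly containing one. Its maximal members form a
disjoint family $\mathcal K$ that includes $K_1,K_2,K_3$. Call an edge of
$G$ \emph{local} if all the gaps it spans lie in one member of
$\mathcal K$, and \emph{far} otherwise. Let $J(g)$ be the set of local
edges spanning $g$.

\emph{One of the three breaks is cheap.}
Let $J_0$ be the set of far edges in $\delta(S)$, and put $J_j=J(g(x_j))$
for $j=1,2,3$. An edge of $J_j$ spans exactly one break, namely $g(x_j)$.
So $J_0,\dots,J_3$ are disjoint subsets of $\delta(S)$. With
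$w_j=w(Q\cap J_j)$ and $c_j=c(R\cap J_j)$, we get
\[
 w_1+w_2+w_3\leq W-w_0,\qquad c_1+c_2+c_3\leq b-c_0.
\]
At most one $j\in\{1,2,3\}$ has $2w_j>W-w_0$, and at most one has
$2c_j>b-c_0$. Take an index $j$ with neither property, and put $x=x_j$ and
$K=K_j$. Guess the scale $(\omega,\gamma)$ of $J_0$, and run the marking
routine on the local edges with the pair
\[
 \bigl((W-\omega)/2,\ (b-\gamma)/2\bigr).
\]
Since $\omega\leq w_0$ and $\gamma\leq c_0$, the gap $g(x)$ is marked.

\emph{Marked gaps are separated by far edges.}
Let $a$ equal $u_{\omega,\gamma}$ on far edges and zero on local edges, so
that $a(\delta(S))\leq4$. Let $Z$ be the interval between two marked gaps
$g<g'$. Every local edge of $\delta(Z)$ lies in $J(g)\cup J(g')$, and this
union fits $((1+\eps)(W-\omega),\,b-\gamma)$. If $a(\delta(Z))\leq1$, then
the far edges of $\delta(Z)$ fit $(\omega,\gamma)$, and the bead order is
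good. Assume therefore that $a(\delta(Z))>1$ for every such $Z$. A net $F$
for $a$ consists of far edges, meets every such $\delta(Z)$, and has at
most $t=\tO(1)$ edges crossing $S$.

\emph{Locating $x$.}
Let $g(x)=h_0<h_1<\dots<h_r$ be the marked gaps of $K$ from $g(x)$ onward.
For each $1\leq i\leq r$, choose an edge of $F$ leaving the interval
between $h_{i-1}$ and $h_i$. As this edge is far, its other end does not
lie between $h_0$ and $h_r$. In particular, the chosen edges are distinct.
If $r>t$, one of the first $t+1$ of them, say $f^+$, does not cross $S$. It
leaves the interval between $h_0$ and $h_i$ for every $i>t$. Define $f^-$
in the same way if $K$ has more than $t$ marked gaps before $g(x)$.

Obtain $H^+$ and $M$ from Lemma~\ref{lem:localize}, and remove from $M$ the
edges with unmarked gaps. By Lemma~\ref{lem:select}, guess $F'\subseteq F$
that contains those of $f^+,f^-$ that are defined and has no edge crossing
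$S$. Add new copies of the edges of $F'$ to $H^+$. In the resulting graph,
$S$ is still a bond with edge set $X$. Suppose $y\in M\setminus\{x\}$ is in
series with $x$ in this graph. Then $g(y)$ is a marked gap of $K$. The
interval between $g(x)$ and $g(y)$ is one of the two components of
$H-\{x,y\}$, so no edge of $F'$ leaves it. Hence $g(y)$ is among the $t$
marked gaps nearest to $g(x)$ on one side. There are at most $2t$ such
edges $y$, and Lemma~\ref{lem:delete} completes the proof.
\end{proof}

\subsection{The witness theorem}

\begin{theorem}\label{thm:witness}
Given an integer $1\leq W\leq w(E)$, we can deterministically compute
$\tO(1)$ orders of $V$ in $\tO(m+\Tmark)$ time such that, if $\opt\leq W$,
one of them has an interval $Z$ with $g_b(Z)\leq(1+\eps)W$.
\end{theorem}
\begin{proof}
A minimum cut under $u_{W,b}$ either gives a good order or establishes
\eqref{eq:mincut}. Apply Lemma~\ref{lem:connect} to $S$ and to $\bar S$,
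and apply Lemma~\ref{lem:base}(ii) to the union of the two graphs. This
makes $S$ a bond of size at most four. At most two applications of
Lemma~\ref{lem:shrink} reduce the size to at most two, and then the bead
order is good by Lemma~\ref{lem:beads}. Any of these steps may produce a
good order instead, so we output all orders produced in all branches. Only
a constant number of guesses are composed.
\end{proof}

\begin{remark}\label{rem:cubic}
No such list can contain every optimal witness, even for $\eps=0$. As
in~\cite{HW}, join two vertices by three disjoint paths of equal length.
Give $(w,c)$ the value $(1,2)$ on two paths and $(3,1)$ on the third, and
let $b=1$. A cut contains two edges of one path or an edge of every path,
so $\opt=2$. All $\Theta(n^3)$ cuts with one edge on each path are optimal,
while $\tO(1)$ orders have only $\tO(n^2)$ intervals. This is why the
proofs above allow $S$ to be replaced by another cut.
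\end{remark}

\section{The algorithmic reduction}\label{sec:alg}

Theorem~\ref{thm:witness} leaves two tasks: to optimize over the intervals
of one order, and to construct the nets and trees used in its proof.

\subsection{Intervals and minimum knapsack}

An \emph{interval routine} takes an order and returns a solution within the
budget whose value is at most $(1+\eps)\min_Zg_b(Z)$, where $Z$ ranges over
the intervals that are cuts. Let $\Tint$ be its running time.
Figure~\ref{fig:alg} combines this routine with a search for $W$.

\begin{figure}[htbp]
\centering
\fbox{\begin{minipage}{0.88\textwidth}
\begin{tabbing}
\quad\=\quad\=\quad\=\kill
\underline{\textsc{Interval-Interdiction}$(G,w,c,b,\eps)$}:\\
\>set $W_-\gets0$ and $W_+\gets w(E)$, and store any cut with no deletions\\
\>while $W_+-W_->1$:\\
\>\>set $W\gets\lfloor(W_-+W_+)/2\rfloor$\\
\>\>compute the orders of Theorem~\ref{thm:witness} for $W$\\
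\>\>run the interval routine on each order\\
\>\>if some returned solution has value at most $(1+\eps)^2W$:\\
\>\>\>store it and set $W_+\gets W$\\
\>\>else set $W_-\gets W$\\
\>return the last stored solution
\end{tabbing}
\end{minipage}}
\caption{The reduction to intervals, for $\opt\geq1$.}
\label{fig:alg}
\end{figure}

\begin{theorem}\label{thm:reduction}
The algorithm in Figure~\ref{fig:alg} returns a solution within the budget
of value at most $(1+\eps)^2\opt$ in time $\tO(m+\Tmark+\Tint)$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:witness}, the test succeeds whenever $\opt\leq W$. So
$\opt>W_-$ holds throughout, and the stored solution has value at most
$(1+\eps)^2W_+$. After $\tO(1)$ rounds we have $W_+\leq W_-+1\leq\opt$.
\end{proof}

Both routines can be implemented by a sweep. We use a segment tree, as in
the minimum-cut algorithm of~\cite{BLS}, whose nodes store trimmed knapsack
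tables in the style of~\cite{IK}.

\begin{lemma}\label{lem:sweep}
For $\eps>0$, we can take $\Tmark,\Tint=\tO(m/\eps^2)$. For $\eps=0$, we
can take $\Tmark,\Tint=\tO(mb^2)$.
\end{lemma}
\begin{proof}
For an edge set $F$, let
$P(F)=\{(w(F\setminus R),c(R)):R\subseteq F\}$. A disjoint union of edge
sets corresponds to the Minkowski sum of these sets of pairs. A subset $P'$
of a set $P$ of pairs is an \emph{$\alpha$-front} of $P$ if, for each
$(p,q)\in P$ with $q\leq b$, some $(p',q')\in P'$ has $p'\leq\alpha p$ and
$q'\leq q$. A sum or union of $\alpha$-fronts is an $\alpha$-front of the
sum or union.

To \emph{trim} a front, divide the first coordinate into the ranges $\{0\}$
and $[(1+\eta)^i,(1+\eta)^{i+1})$, and keep a pair of least second
coordinate in each range. This multiplies $\alpha$ by at most $1+\eta$ and
leaves $\tO(1/\eta)$ pairs. A trimmed sum or union of two trimmed fronts
takes $\tO(\eta^{-2})$ time.

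To maintain a front of $P(F)$ under insertions and deletions, keep the
edges of $F$ at the leaves of a balanced binary tree, and store at each
internal node the trimmed sum of its children. An update recomputes
$O(\log m)$ nodes. For marking, sweep through the gaps while maintaining a
front of $P(J(g))$. Each edge is inserted and deleted at most once. We only
need $\gamma\leq b$, and we mark $g$ if the front contains a pair at most
$((1+\eps)\omega,\gamma)$ in both coordinates.

For the interval routine, it suffices to consider
$Z_{ij}=\{v_{i+1},\dots,v_j\}$ with $1\leq i<j\leq n$, since a prefix is
the complement of a suffix. Sweep $i$ from $1$ to $n-1$. For $j>i$, an edge
$v_pv_q$ with $p<q$ crosses $Z_{ij}$ exactly when $j$ lies in
\[
 [p,q-1]\ \text{ if }i<p,\qquad
 [q,n]\ \text{ if }p\leq i<q,\qquad
 \emptyset\ \text{ if }q\leq i.
\]
Build a balanced binary tree over the values of $j$, and assign each edge
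to the $O(\log n)$ nodes that partition its current range. This range
changes at most twice. Let $E_v$ be the set assigned to node $v$, and
maintain a front of $P(E_v)$ as above. For $j>i$, the sets on the path from
the root to leaf $j$ partition $\delta(Z_{ij})$. At leaf $j$, define
$P_v=P(E_v)$ if $j>i$ and $P_v=\emptyset$ otherwise. At a node with
children $v',v''$, define
\[
 P_v=P(E_v)+(P_{v'}\cup P_{v''}).
\]
At the root this gives $\bigcup_{j>i}P(\delta(Z_{ij}))$. Maintain a trimmed
front of each $P_v$, and keep the best pair of cost at most $b$ seen at the
root over all $i$. Pointers from each pair to the pairs that produced it
recover the solution.

The sweep performs $\tO(m)$ operations on fronts. Every front is recomputed
from its current children, so errors accumulate only along a path of
dependencies, of length at most $d=O(\log(2m))$. Taking $\eta=\eps/(2d)$
gives $(1+\eta)^d\leq1+\eps$. For $\eps=0$, replace trimming by keeping the
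least weight for each cost in $\{0,\dots,b\}$.
\end{proof}

\subsection{Computing the nets and trees}\label{sec:trees}

Deterministic lists of trees for near-minimum cuts can be obtained from
graph skeletons~\cite{HLRW,Vau}. We give a direct construction with the
parameters needed here. It uses an exponential potential in the manner of
oblivious rounding~\cite{You}.

\begin{lemma}\label{lem:round}
Let $\Gamma$ be a connected multigraph with $\mu=\tO(m)$ edges, and let a
given vector $\xi$ dominate a convex combination of incidence vectors of
its spanning trees. Let $\mathcal Y$ be a family of nonempty edge sets with
each edge in $\tO(1)$ members, and let $1\leq q=\tO(1)$. In $\tO(\mu)$ time
we can compute $r=O(q\log(2+|\mathcal Y|))$ spanning trees such that, for
each $Y\in\mathcal Y$, the average of $|T\cap Y|$ is at most
$1.05\,(\xi(Y)+1/q)$.
\end{lemma}
\begin{proof}
Put $\kappa_Y=\xi(Y)+1/q$, $\eta=1/(100q)$, and
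$r=\lceil100\eta^{-1}\ln(2+|\mathcal Y|)\rceil$. Build the trees one after
another, one edge at a time. Let $L_Y$ count the edges chosen from $Y$ so
far, over all trees, and define
\[
 z_Y=(1+\eta/\kappa_Y)^{L_Y},\qquad
 \Phi=\sum_Yz_Y,\qquad
 \lambda(e)=\sum_{Y\ni e}z_Y/\kappa_Y.
\]
Choosing $e$ raises $\Phi$ by $\eta\lambda(e)$. Among the edges joining two
components of the current forest, always choose one whose length
$\lambda(e)$ is within a factor $1.01$ of the least.

Let $\lambda'$ and $\Phi'$ be the values when the current tree is finished.
A minimum spanning tree under $\lambda'$ has length at most
$\sum_e\xi(e)\lambda'(e)\leq\Phi'$. When our $j$th edge is chosen, one of
the $j$ shortest edges of that tree is available, and lengths only
increase. So the current tree raises $\Phi$ by at most $1.01\eta\Phi'$.
It therefore multiplies $\Phi$ by at most
$(1-1.01\eta)^{-1}\leq e^{1.021\eta}$. As $\eta/\kappa_Y\leq0.01$, at the
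end we have
\[
 \frac{\eta L_Y}{1.01\kappa_Y}\leq\ln z_Y
 \leq\ln|\mathcal Y|+1.021\eta r\leq1.031\eta r.
\]
Thus $L_Y/r\leq1.05\kappa_Y$.

To build one tree, run Kruskal's algorithm with a priority queue of
possibly outdated lengths. Recompute the length of each extracted edge, and
reinsert it if the length has grown by a factor above $1.005$. The
remaining slack allows lengths to be evaluated with a small constant
relative error. Since $1\leq z_Y\leq(2+|\mathcal Y|)^{O(1)}$, each edge is
reinserted $\tO(1)$ times.
\end{proof}

Given an order, a \emph{box} is a nonempty set $E(I,I')$, where $I$ and
$I'$ are disjoint blocks of positions. Each edge lies in $O(\log^2n)$
boxes. If disjoint sets $A,B$ have at most $t\geq1$ breaks each, then
$E(A,B)$ is a disjoint union of $O(t^2\log^2n)$ boxes.

\begin{proof}[Proof of Lemma~\ref{lem:net}]
Let $q_0=\tO(1)$ bound the number of boxes in such a union. Call a box
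\emph{heavy} if its $a$-weight is at least $1/q_0$; if there is none, take
$F=\emptyset$. Let $\Gamma$ be a path of bundles of parallel edges, with
one bundle for each heavy box. The bundle contains a copy of each edge of
positive weight in the box. Give each copy of $e$ the value $\xi=q_0a(e)$.
Every bundle has value at least one, so $\xi$ dominates a convex
combination of spanning trees.

For each box, put the set of all copies of its edges, from all bundles,
into $\mathcal Y$ if it is nonempty. Its $\xi$-value is at most $\tO(1)$
times the weight of the box. Apply Lemma~\ref{lem:round} with $q=1$, and
let $F$ consist of the originals of the edges of the first tree. Then $F$
meets every heavy box and has $\tO(1+a(Y))$ edges in every box $Y$. Summing
over the boxes of $E(A,B)$ gives the upper bound. If $a(E(A,B))\geq1$, one
of these boxes is heavy.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trees}]
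We compute a long sequence of slowly changing trees, following Chekuri and
Quanrud~\cite{CQ}, and then shorten it by divide and conquer.

\emph{The long sequence.}
Since every cut has weight at least one, $2u$ dominates a convex
combination of spanning trees, by the theorem of Nash-Williams and
Tutte~\cite{NW,Tut}. Put $\rho=\lceil13\log_{1.01}(2m)\rceil$. Let time run
from $0$ to $1$, and maintain a minimum spanning tree under the lengths
$1.01^{\lfloor\rho\xi(e)/u(e)\rfloor}/u(e)$, where $\xi(e)$ is the time
that $e$ has spent in the tree. Ties are broken by edge index. With
$\Psi=\sum_e1.01^{\rho\xi(e)/u(e)}$, the tree has length at most $2\Psi$.
So $\Psi$ grows at rate at most $2.02\rho\ln(1.01)\Psi$, and never exceeds
$m\cdot1.01^{2.02\rho}$. It follows that $\xi\leq2.1u$.

Each length therefore changes $O(\rho)$ times, and each change causes at
most one edge swap. A minimum spanning tree can be maintained
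deterministically in polylogarithmic amortized time per update~\cite{HLT}.
Using a priority queue of upcoming changes, we obtain in $\tO(m)$ time a
sequence of $\tO(m)$ trees, with durations, in which consecutive trees
differ by one swap.

\emph{Shortening the sequence.}
Build a balanced binary tree over the sequence, and ignore nodes whose
trees have total duration zero. For a node $v$, let $\xi_v$ be the average
of the incidence vectors of its trees, weighted by duration. Let $C_v$ be
the set of edges in all of these trees, and $D_v$ the set of edges in some
but not all. Then $|D_v|$ is at most twice the number of its trees, so
$\sum_v|D_v|=\tO(m)$.

As in offline algorithms for dynamic spanning trees~\cite{Epp}, we compress
the common part. In the forest $C_v$, repeatedly delete vertices of degree
at most one and suppress vertices of degree two, sparing the ends of $D_v$.
The resulting forest $\hat C_v$ has size $O(|D_v|)$. For a child $v'$ we
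have $C_{v'}=C_v\cup(C_{v'}\cap D_v)$ and $D_{v'}\subseteq D_v$. Hence the
compressed forests, the sets $D_v$, and the values of $\xi_v$ on $D_v$ can
be computed from the top down in $\tO(m)$ total time by replaying the
swaps.

From the bottom up, we compute for each node a list of spanning trees $T$
with $C_v\subseteq T\subseteq C_v\cup D_v$, each stored as $T\cap D_v$. If
$D_v=\emptyset$, the list consists of $C_v$. Otherwise, consider each tree
$T$ in the list of a child. The graph $\hat C_v\cup(T\cap D_v)$ is a tree
that crosses every cut at most as often as $T$ does. Put the boxes of the
edge set $D_v$, in a preorder of this tree, into $\mathcal Y$. If
$|\delta_T(A)|\leq4$, then $D_v\cap\delta(A)$ is a disjoint union of at
most $q_0=O(\log^2n)$ of these boxes. The list of $v$ is given by
Lemma~\ref{lem:round}, applied to $(C_v\cup D_v)/C_v$, $\xi_v$,
$\mathcal Y$, and $q=10q_0$. If the lists of the children have at most $r$
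trees, the new list has $O(\log^2n\,\log(2rm))$ trees. By induction all
lists have $O(\log^3(2m))$ trees, and the total time is $\tO(m)$.

\emph{The guarantee.}
Suppose a tree in the list of a child of $v$ crosses $A$ at most four
times. Summing over boxes shows that the average number of crossings in the
list of $v$ is at most
\begin{equation}\label{eq:merge}
 |C_v\cap\delta(A)|+1.05\bigl(\xi_v(D_v\cap\delta(A))+0.1\bigr)
 \leq1.05\bigl(\xi_v(\delta(A))+0.1\bigr).
\end{equation}
The right side refers to the original sequence, so errors do not accumulate
between levels. Now let $u(\delta(A))\leq2$. The root satisfies
$\xi_v(\delta(A))\leq4.2$. Each $\xi_v$ is a convex combination of the
vectors of the children, so this inequality holds along a whole path from
the root to a leaf. The tree at the leaf crosses $A$ at most four times.
Since $1.05\cdot4.3<5$, induction with~\eqref{eq:merge} shows that every
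list on the path contains such a tree. At the root, the average is thus at
most $1.05\,(2.1\,u(\delta(A))+0.1)\leq2.4\,u(\delta(A))$.
\end{proof}

\section{Applications}\label{sec:app}

Each result below follows by choosing the two routines in
Theorem~\ref{thm:reduction}.

\subsection{Graph connectivity interdiction}

Let $T_{\mathrm K}(m,\eps)\geq m$ be the running time of a deterministic
FPTAS for minimum knapsack on $m$ items. The papers~\cite{HOY,CT} use
$T_{\mathrm K}(m,\eps)=O(m^2/\eps)$.

\begin{theorem}\label{thm:main}
For $0<\eps\leq1$, a $(1+\eps)$-approximate solution to connectivity
interdiction that obeys the budget can be computed deterministically in time
\[
 \tO\bigl(\min\{m/\eps^2,\ n^2T_{\mathrm K}(m,\eps/3)\}\bigr).
\]
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:reduction} with $\eps/3$ in place of $\eps$, noting
that $(1+\eps/3)^2\leq1+\eps$. Lemma~\ref{lem:sweep} gives the first bound.
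For the second, solve a separate knapsack problem for each of the $n-1$
gaps and each of the $O(n^2)$ intervals.
\end{proof}

The second bound matters only for very small $\eps$. It shows that, up to
the hidden factors, we save at least a factor $n$ over~\cite{CT} for every
$\eps$.

\begin{corollary}\label{cor:exact}
Connectivity interdiction can be solved exactly and deterministically in
$\tO(mb^2)$ time. With unit costs, it can also be solved in $\tO(nm)$ time.
\end{corollary}
\begin{proof}
Take $\eps=0$ in Theorem~\ref{thm:reduction}. The first bound follows from
Lemma~\ref{lem:sweep}. With unit costs it is optimal to delete the heaviest
edges. A balanced search tree with subtree sizes and sums maintains the
remaining weight of an edge set in logarithmic time per update. One sweep
of $O(m)$ updates does the marking, and one sweep for each left end
evaluates all intervals.
\end{proof}

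\subsection{Budgeted minimum cut}

Here the task is to minimize $w(\delta(S))$ over the cuts with
$c(\delta(S))\leq b$.

\begin{corollary}\label{cor:budgeted}
Budgeted minimum cut can be solved exactly in $\tO(m+n^2)$ time, and has an
FPTAS with running time $\tO(m/\eps)$. Both algorithms are deterministic.
\end{corollary}
\begin{proof}
A minimum cut under $c$ gives a feasible cut if there is one. Let $W_0$ be
the total weight of the given graph. Replace each edge $e$ by two parallel
edges whose weights and costs are $(w(e),b+1)$ and $(5W_0,c(e))$. An
interdiction solution of value below $5W_0$ retains the first copy of each
edge in its cut and deletes the second. Such solutions correspond to
feasible cuts of the same value. Start the search in Figure~\ref{fig:alg}
from $W_+=W_0$ and the feasible cut. Since $(1+\eps)^2W_0<5W_0$, both
routines may restrict themselves to these forced choices.

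Each set $P(F)$ is then replaced by a single pair. Marking takes $\tO(m)$
time using running sums. In Lemma~\ref{lem:sweep}, every Minkowski sum
becomes a translation, so $\Tint=\tO(m/\eps)$. For $\eps=0$,
two-dimensional prefix sums of the weight and cost matrices evaluate all
intervals in $\tO(m+n^2)$ time. Theorem~\ref{thm:reduction} gives both
claims.
\end{proof}

\end{document}
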